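# Parahoric affine Grassmannians as Zariski and presheaf quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The affine Grassmannian of a group scheme $\mathcal G$ over $A[[t]]$ is the étale sheafification of $L\mathcal G/L^+\mathcal G$. For reductive groups, Česnavičius proved that Zariski sheafification suffices and that none is needed in the totally isotropic case. We prove that Zariski sheafification suffices for every parahoric group over $k[[t]]$, including the wildly ramified ones, when $k$ is finite or algebraically closed. Over any perfect $k$ it suffices on the neutral component, although it may fail on the others. In the tamely ramified case we work over any base ring and also show that the presheaf quotient can be formed with polynomial loops. No isotropy is assumed. Among parahoric models of groups that split over an unramified extension, those that need no sheafification are exactly the reductive ones.

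**Contents**

1. Twisted affine Grassmannians and their modular description
2. The twisted affine Grassmannian as a Zariski quotient
3. The parahoric affine Grassmannian as a Zariski quotient
4. Polynomial loops and the presheaf quotient

The affine Grassmannians $\mathrm{Gr}_{\mathcal G}$ of parahoric groups are the twisted affine flag varieties of Pappas and Rapoport [PR08]. For reductive $\mathcal G$, Česnavičius [Čes24, Theorems 2.5, 3.4, 3.6] showed that $\mathrm{Gr}_{\mathcal G}$ is a Zariski quotient and that, under total isotropy, it is a presheaf quotient of polynomial loop groups. He left the parahoric case open [Čes24, Remark 2.6]. We settle it over perfect fields in Theorem 3.6. Over an arbitrary ring, Theorems 2.2 and 4.2 extend his results to tamely ramified parahoric groups and remove the isotropy hypothesis. Theorem 4.3 shows that for most parahoric groups the Zariski sheafification cannot be omitted.

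**Conventions.** Torsors are right torsors. Simply connected groups are semisimple, and $G^{\rm sc}$ is the simply connected cover of the derived group of a reductive $G$. Parahoric group schemes are those of [BT84], so they have connected fibers. For a cocharacter $\lambda$, we write $P_\lambda$ for the subgroup on which $\lim_{s\to0}\lambda(s)g\lambda(s)^{-1}$ exists and $U_\lambda$ for the subgroup on which this limit is $1$.

## 1. Twisted affine Grassmannians and their modular description

We fix a ring $A$, and $B$ denotes a variable $A$-algebra.

**1.1. The affine Grassmannian.** Let $\mathcal G$ be a smooth, quasi-affine $A[[t]]$-group, and put $L\mathcal G(B)=\mathcal G(B((t)))$ and $L^+\mathcal G(B)=\mathcal G(B[[t]])$. By [Čes24, Proposition 1.6], $\mathrm{Gr}_{\mathcal G}$ is the fpqc sheaf of pairs $(\mathcal E,\iota)$, where $\mathcal E$ is a $\mathcal G$-torsor over $B[[t]]$ and $\iota\in\mathcal E(B((t)))$. Let $x_0$ be the base point. Then $(\mathcal E,\iota)=gx_0$ exactly when $\iota g\in\mathcal E(B[[t]])$.

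Reduction modulo $t$ is bijective on isomorphism classes of $\mathcal G$-torsors [BČ22, Theorem 2.1.6]. Thus a point lies in the Zariski sheafification $(L\mathcal G/L^+\mathcal G)_{\rm Zar}$ if and only if it lifts to $L\mathcal G$ over each local ring of $B$.

**1.2. Twisted groups.** Fix $n\ge1$, not necessarily invertible in $A$, and a reductive $A$-group $H$ on which $\mu:=\mu_n$ acts by group automorphisms. Let $u^n=t$ and let $\mu$ scale $u$. For an affine $\mu$-scheme $X$ and a $\mathbb Z/n$-graded ring $R$, we write $X(R)^\mu$ for the set of equivariant $R$-points. The functor
$$\mathcal H(R):=H(R\otimes_{A[t]}A[u])^\mu$$
is a smooth, affine $A[t]$-group, and $H^\mu$ is a smooth, affine $A$-group [CGP15, A.5.2 and A.8.10]. Over $A[t^{\pm1}]$, the group $\mathcal H$ is a form $G$ of $H$.

Let $M$ be the identity component of $H^\mu$. The *twisted group* of $H$ is the open subgroup $\mathcal G\subset\mathcal H$ obtained by removing from $\mathcal H|_{t=0}$ the preimage of $H^\mu\setminus M$. Explicitly,
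$$L\mathcal G(B)=H(B((u)))^\mu,\qquad L^+\mathcal G(B)=\{h\in H(B[[u]])^\mu : h(0)\in M(B)\}.$$
This is the usual description of tamely ramified parahoric groups, carried out over $A$. For $n=1$ it gives $\mathcal G=H$.

A $\mathcal G$-torsor over $B[[t]]$ induces a $\mu$-equivariant $H$-torsor over $B[[u]]$. We study the latter with a graded form of Hensel's lemma.

**Lemma 1.3.** *Let $R$ be a ring graded by an abelian group. Let $I_1\supset I_2\supset\cdots$ be homogeneous ideals with $I_j^2\subset I_{j+1}$, and suppose that each homogeneous part of $R$ is complete for this filtration. For a smooth, graded $R$-algebra $S$, every graded $R$-algebra map $S\to R/I_1$ lifts to a graded $R$-algebra map $S\to R$. In particular:*

*(a) every equivariant $H$-torsor over $B[[u]]$ is isomorphic to the pullback of its fiber at $u=0$, by an isomorphism that is the identity on this fiber;*

*(b) for $z\in\{u,u^{-1}\}$ and an ideal $J\subset B$, every element of $H((B/J)[[z]])^\mu$ that is trivial modulo $z$ lifts to $H(B[[z]])^\mu$.*

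*Proof.* Lift a graded map $S\to R/I_j$ to an $R$-algebra map $f\colon S\to R/I_{j+1}$. For $s$ homogeneous of degree $\gamma$, let $f_0(s)$ be the part of $f(s)$ of degree $\gamma$. The other parts lie in the square-zero ideal $I_j/I_{j+1}$, so $f_0$ is multiplicative and is a graded lift. Now pass to the limit.

For (a), apply this to the scheme of isomorphisms with $I_j=(u^j)$. For (b), apply it to $H$ with $I_j=z^jJ[[z]]$. ∎

The lemma also shows that the kernel of the split surjection $\mathcal G|_{t=0}\to M$ is filtered by the vector groups $(u^i\operatorname{Lie}H)^\mu$ for $0<i<n$. Conjugation is linear on these, so every $\mathcal G$-torsor over $B[[t]]$ is induced from an $M$-torsor over $B$.

We use the following rigidity statement [ČF23, Proposition 3.1]:
$$\text{pullback along }\mathbb P^1_A\to\operatorname{Spec}A\text{ is an open immersion of stacks }\ \mathbf BH\hookrightarrow\mathrm{Bun}_H.\tag{1}$$
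It gives the open cell in the standard way. Put $L^-\mathcal G(B):=\{h\in H(B[u^{-1}])^\mu: h(\infty)=1\}$.

**Lemma 1.4.** *The multiplication map $L^-\mathcal G\times L^+\mathcal H\to L\mathcal G$ and the orbit map $L^-\mathcal G\to\mathrm{Gr}_{\mathcal G}$ are open immersions.*

*Proof.* An element $g\in H(B((u)))$ glues two trivial torsors into a torsor over $\mathbb P^1_B$. This torsor is constant if and only if $g=g_-g_+$ with $g_-\in H(B[u^{-1}])$, $g_-(\infty)=1$ and $g_+\in H(B[[u]])$. By (1), this is an open condition. The factors are unique, so they are equivariant when $g$ is. This proves the first claim. The second follows by étale descent, since $L^+\mathcal G$ is open in $L^+\mathcal H$. ∎

For $n$ invertible, the next lemma is a theorem of Steinberg.

**Lemma 1.5.** *If $H$ is simply connected, then $H^\mu$ has connected fibers, so $\mathcal G=\mathcal H$.*

*Proof.* We may assume that $A=\Omega$ is an algebraically closed field. Then $G_{\Omega((t))}$ is quasi-split and simply connected, so its group of rational points is generated by the unipotent radicals of two opposite Borel subgroups. These are affine spaces. Hence for each $m\in H^\mu(\Omega)$ there is a $g\in G(\Omega((t))[s])$ with $g(0)=1$ and $g(1)=m$.

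By Lemma 1.4, $g=g_-g_+$ over an open $V\subset\mathbb A^1_\Omega$ that contains $0$ and $1$. The morphism $g_+|_{u=0}\colon V\to H^\mu$ connects $1$ to $m$. ∎

We also need an equivariant Cartan decomposition. Its proof adapts the method of Alper, Halpern-Leistner and Heinloth [AHH21].

**Lemma 1.6.** *Let $\ell$ be a field over $A$, let $\mathcal E$ be an equivariant $H$-torsor over $\ell[[u]]$, and let $\iota\in\mathcal E(\ell((u)))^\mu$. There are a cocharacter $\lambda$ of $H^\mu_\ell$ and a $v\in U_\lambda(\ell[u])^\mu$ such that*
$$\iota\, v\,\lambda(u)\in\mathcal E(\ell[[u]]).$$

Here and below, $U_{\pm\lambda}$ is formed in $H_\ell$. Its coordinate ring is smooth and positively graded, so it is a polynomial ring in generators that are homogeneous for both $\lambda$ and $\mu$. We always use such coordinates.

*Proof.* Grade the regular two-dimensional ring $R=\ell[[u]][a,b]/(ab-u)$ by $\mathbb Z\times\mathbb Z/n$, with $\deg a=(1,0)$ and $\deg b=(-1,1)$. Use $\iota$ to glue the trivial torsor over $R[1/a]$ to the pullback of $\mathcal E$ over $R[1/b]$. Torsors under reductive groups extend across closed points of regular surfaces [CTS79, 6.13], so we obtain a torsor $\mathcal P$ over $R$. Its coordinate ring is the intersection of its localizations at $a$ and at $b$, so $\mathcal P$ is $(\mathbb G_m\times\mu)$-equivariant.

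By Lemma 1.3 with $I_j=(a,b)^j$, the torsor $\mathcal P$ is equivariantly the pullback of its fiber $P$ at $a=b=0$. The tautological section over $R[1/a]$, evaluated at $(a,b)=(1,0)$, gives a $\mu$-fixed point of $P$. We use this point to identify $P$ with $H$. Then $\mathbb G_m$ acts on $P$ by left multiplication through $\lambda^{-1}$, for a cocharacter $\lambda$ of $H^\mu_\ell$.

The tautological section has the form $\lambda(a)^{-1}c^{-1}$ with $c\in H(\ell[[u]])^\mu$ and $c(0)=1$. Therefore $\iota c\lambda(u)=\lambda(b)$. The right side is a $\mathbb G_m$-equivariant section over $R[1/b]$, so it descends to a section of $\mathcal E$.

The map $U_\lambda\times P_{-\lambda}\to H$ is an open immersion, so $c=vc'$ with $v\in U_\lambda(\ell[[u]])^\mu$ and $c'\in P_{-\lambda}(\ell[[u]])$. Since $\lambda(u)^{-1}c'\lambda(u)\in H(\ell[[u]])$, we may replace $c$ by $v$. Truncating the coordinates of $v$ at a high order preserves the conclusion. ∎

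## 2. The twisted affine Grassmannian as a Zariski quotient

For split groups, and for tamely ramified groups over an algebraically closed field, translates of the open cell cover $\mathrm{Gr}_{\mathcal G}$; see [Fal03], [dCHL18] and [HLR18]. In general they do not, because $G$ may be anisotropic. We instead use the given point of $\mathrm{Gr}_{\mathcal G}(B)$ to produce the loops that move it into the open cell.

The next proposition combines two earlier ideas. Florence and Gille [FG21] compare a loop with its reparametrizations. A theorem of Tits [Pra82] obtains root groups from open, unbounded subgroups.

**Proposition 2.1.** *Let $B$ be semilocal, and let $\bar B$ be the product of its residue fields at the maximal ideals. Let $\mathcal E$ be an equivariant $H$-torsor over $B[[u]]$ with fiber $E$ at $u=0$, and let $\iota\in\mathcal E(B((u)))^\mu$. Choose $\lambda$ and $v$ over $\bar B$ as in Lemma 1.6, and let $e\in E(\bar B)$ be the value of $\bar\iota v\lambda(u)$ at $u=0$. For both $z=u$ and $z=u^{-1}$:*

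*(a) every element of $U_{\pm\lambda}(\bar B((z)))^\mu$ lifts to $H(B((z)))^\mu$;*

*(b) the section $e\lambda(u)^{-1}$ lifts to $E(B((z)))^\mu$.*

*Proof.* Identify $\mathcal E$ with $E_{B[[u]]}$ by Lemma 1.3 (a). The section $\tilde e=\bar\iota v\lambda(u)$ satisfies $\tilde e(\zeta u)=(\zeta\cdot\tilde e(u))\lambda(\zeta)$ for the universal point $\zeta$ of $\mu$. Setting $u=0$ shows that $e$ satisfies the same identity, so $e\lambda(u)^{-1}$ is equivariant.

Let $\alpha$ be the automorphism of $E_{\bar B[[u]]}$ that takes $\tilde e$ to $e$. It is trivial modulo $u$. It is equivariant because it takes the equivariant section $\bar\iota v$ to $e\lambda(u)^{-1}$. By Lemma 1.3 (b), applied to $H$ and to $\underline{\rm Aut}(E)$, both $v$ and $\alpha$ lift equivariantly to $B[[u]]$. Applying these lifts to $\iota$ gives an $s\in E(B((u)))^\mu$ that lifts $e\lambda(u)^{-1}$.

Call an integer $m\equiv1\pmod n$ admissible if $u^m$ is a positive power of $z$. For such an $m$, the substitution $u\mapsto u^m$ is a graded map $B((u))\to B((z))$. It takes $s$ to an $s_m\in E(B((z)))^\mu$ that lifts $e\lambda(u)^{-m}$. Choose $m$ so that $m$ and $m+n$ are admissible, and write
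$$s_m=s_{m+n}h,\qquad h\in H(B((z)))^\mu.$$
Then $h$ lifts $\lambda(t)$, and $s_mh^{(m-1)/n}$ is the lift required in (b).

Any element of $U_{\pm\lambda}(\bar B((z)))^\mu$ has a conjugate under a power of $\lambda(t)$ that lies in $H(\bar B[[z]])^\mu$ and is trivial modulo $z$. Since $\lambda(t)$ lifts, Lemma 1.3 (b) gives (a). ∎

For semilocal $B$, we say that $x,y\in\mathrm{Gr}_{\mathcal G}(B)$ have *the same type* if they lie in one $G^{\rm sc}(\Omega((t)))$-orbit whenever $\Omega$ is an algebraic closure of the residue field at a maximal ideal. The following theorem is a loop group analogue of the conjugacy of parabolic subgroups over semilocal rings [SGA3, XXVI, 5.2].

**Theorem 2.2.** *Let $\mathcal G$ be a twisted group over a ring $A$, and let $B$ be a semilocal $A$-algebra. Any two points of $\mathrm{Gr}_{\mathcal G}(B)$ of the same type lie in one $G(B((t)))$-orbit. In particular, if $H$ is simply connected, then*
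$$\mathrm{Gr}_{\mathcal G}(B)=G(B((t)))/\mathcal G(B[[t]]).$$

*Proof.* The torsor underlying one of the two points is induced from an $M$-torsor over $B$. After twisting $H$ by it, we may assume that this point is $x_0$. Let $x$ be the other point, and apply Proposition 2.1 to the equivariant $H$-torsor induced by $x$.

Let $\ell$ be the residue field at a maximal ideal, with its cocharacter $\lambda$, and let $\Omega=\bar\ell$. For $\ell'\in\{\ell,\Omega\}$, let $\Gamma(\ell')\subset G(\ell'((t)))$ be the subgroup generated by the two groups $U_{\pm\lambda}(\ell'((u)))^\mu$. We claim that
$$\gamma x_\ell\in L^-\mathcal G(\ell)\,x_0\quad\text{for some }\gamma\in\Gamma(\ell).\tag{2}$$
This suffices. By Proposition 2.1 (a), the elements $\gamma$ for all maximal ideals lift to a single $g\in G(B((t)))$. The point $gx$ then lies in the open cell at every closed point, and hence over $B$.

To prove (2), write $H^{\rm sc}_\ell=H_1\times H_2$, where $H_1$ is the product of those geometric simple factors on which $\lambda$ acts nontrivially. This decomposition is defined over $\ell$ and is $\mu$-stable, so it gives $G^{\rm sc}=G_1\times G_2$ over $\ell((t))$.

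By assumption, $x_\Omega=g_1g_2x_0$ with $g_i\in G_i(\Omega((t)))$. Both $\lambda$ and $v$ die in $H_2^{\rm ad}$, so the image of $g_2$ lies in $H_2^{\rm ad}(\Omega[[u]])$. The map $H_2\to H_2^{\rm ad}$ is finite, so $g_2\in H_2(\Omega[[u]])^\mu$. Lemma 1.5 now gives $g_2x_0=x_0$, and hence $x_\Omega=g_1x_0$.

The groups $U_{\pm\lambda}$ descend to the unipotent radicals of two opposite parabolic subgroups of $G_1$ that are proper in every simple factor. Their rational points therefore generate the group $G_1(\ell'((t)))^+$ of [BoT73, 6.2]. This group is all of $G_1(\ell'((t)))$ in two cases:

- when $\ell'=\Omega$, because $G_1$ is then quasi-split and simply connected;
- when $\ell'$ is finite, by the Kneser–Tits theorem for local fields [PrR85].

In these cases, $\Gamma(\ell')$ is the image of $G_1(\ell'((t)))$.

Suppose that $\ell$ is infinite. Write $g_1^{-1}=y_1\cdots y_r$ with $y_i\in U_{\pm\lambda}(\Omega((u)))^\mu$. The stabilizer of $x_0$ is $t$-adically open. We may therefore truncate the coordinates of the $y_i$ to Laurent polynomials and retain $y_1\cdots y_rx_\Omega=x_0$. Replace their finitely many nonzero coefficients by indeterminates. We get a map $y\colon\mathbb A^d_\ell\to L\mathcal G$ that takes $\ell$-points into $\Gamma(\ell)$. The locus where $yx$ lies in the open cell is a nonempty open of $\mathbb A^d_\ell$. It has an $\ell$-point, which proves (2).

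Suppose that $\ell$ is finite, with Frobenius $\sigma$. The element $g_1^{-1}\sigma(g_1)$ fixes $x_0$, so it lies in $H_1(\Omega[[u]])^\mu$. By Lemma 1.5, this is an inverse limit of groups of points of connected smooth $\ell$-groups. Lang's theorem gives an element $c$ in it with $g_1^{-1}\sigma(g_1)=c\sigma(c)^{-1}$. Then $g_1c\in G_1(\ell((t)))$, and $\gamma=(g_1c)^{-1}$ satisfies (2). ∎

## 3. The parahoric affine Grassmannian as a Zariski quotient

Wildly ramified groups are not of the form considered in §1.2. We compare them with twisted groups, and we use the Grothendieck–Serre theorem to check the comparison over fields.

**3.1. The setting.** Let $k$ be a perfect field of characteristic $p\ge0$, let $O=k[[t]]$ and $K=k((t))$, and let $\ell$ range over all fields over $k$. We say that a smooth, affine $O$-group $\mathcal G$ *satisfies* (Z) if
$$\operatorname{Ker}\big(H^1(B[[t]],\mathcal G)\to H^1(B((t)),\mathcal G)\big)=\{*\}\quad\text{for every semilocal }k\text{-algebra }B.$$
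This property is stable under products. It is also stable under Weil restriction from a finite extension $O'=k'[[t']]$, because $B[[t]]\otimes_OO'=(B\otimes_kk')[[t']]$.

Let $\mathcal G$ be parahoric with generic fiber $G$, and let $\mathcal G^{\rm red}$ be the reductive quotient of $\mathcal G_k$. The unipotent radical of $\mathcal G_k$ is split. So a $\mathcal G$-torsor over $B[[t]]$ is trivial if and only if the induced $\mathcal G^{\rm red}$-torsor over $B$ is, and by [GMB13, Lemme 7.3]
$$H^1(\ell[[t]],\mathcal G)\cong H^1(\ell,\mathcal G^{\rm red}).\tag{3}$$

The group $G$ is quasi-split over $K^{\rm ur}$, and the construction by root groups in [BT84] shows that $\mathcal G_{\ell[[t]]}$ is again parahoric. Hence [BT84, 5.2.10] applies over $\ell[[t]]$. As explained in the introduction of [Zid25], it says that
$$\operatorname{Ker}\big(H^1(\ell[[t]],\mathcal G)\to H^1(\ell((t)),G)\big)=\{*\}\quad\text{if }G\text{ is simply connected.}\tag{4}$$

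**Lemma 3.2.** *Let $\mathcal G\to\mathcal G'$ be a homomorphism of smooth, affine $O$-groups such that $H^1(\ell[[t]],\mathcal G)\to H^1(\ell[[t]],\mathcal G')$ has trivial kernel for every $\ell$. If $\mathcal G'$ satisfies* (Z)*, then so does $\mathcal G$.*

*Proof.* A faithful representation of $\mathcal G_k$ gives an embedding $\mathcal G_k\subset Q:=\mathcal G'_k\times\mathrm{GL}_r$. The quotient $Y=Q/\mathcal G_k$ is smooth and quasi-projective. By the hypothesis and §1.1, the $\mathcal G_k$-torsor $Q\to Y$ is generically trivial. By the Grothendieck–Serre theorem for smooth $k$-groups [BČS25, Theorem 1.1.1], it is trivial over every semilocal ring of $Y$.

Let $B$ be semilocal, and let $\mathcal E$ be a $\mathcal G$-torsor over $B[[t]]$ that is trivial over $B((t))$. Since $\mathcal G'$ satisfies (Z), the fiber $\mathcal E|_{t=0}$ induces the trivial $Q$-torsor. It is thus the pullback of $Q\to Y$ along a $B$-point of $Y$, and so is trivial. ∎

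We call a reductive $K$-group *tame* if it splits over a tamely ramified extension.

**Lemma 3.3.** *Let $\mathcal G$ be a smooth, affine $O$-group, and let $G'$ be a tame, simply connected $K$-group. Every homomorphism $\rho\colon\mathcal G_K\to G'$ extends to a homomorphism $\mathcal G\to\mathcal G'$, where $\mathcal G'$ is a model of $G'$ that is a twisted group. In particular, $\mathcal G'$ satisfies* (Z).

*Proof.* Choose a Galois extension $K'=k'((s))$ of $K$ that splits $G'$, with $s^e=t$ and $e$ invertible in $k$. The group $\rho(\mathcal G(O^{\rm ur}))\rtimes\mathrm{Gal}(K'^{\rm ur}/K)$ has bounded orbits on the building of $G'$ over $K'^{\rm ur}$. It therefore fixes the barycenter $y$ of a facet.

By unramified descent, $y$ lies in the apartment of a split maximal $K'$-torus. Write $y=y_0+\nu/d$, with $y_0$ hyperspecial, $\nu$ a cocharacter and $d\ge1$. Put $u^d=s$ and $n=de$, and enlarge $k'$ to contain $\mu_n(\bar k)$. Over $k'((u))$, the point $y$ is hyperspecial. Its reductive model $\mathcal R$ is the conjugate of the model at $y_0$ by $\nu(u)^{\pm1}$.

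Let $\mu_n$ act on $G'_{k'((u))}$ through $u$. The subgroup $\mu_d$ preserves $\mathcal R$, because $\nu(\zeta u)=\nu(u)\nu(\zeta)$. The group $\mu_n(k')\rtimes\mathrm{Gal}(k'/k)$ preserves $\mathcal R$, because it fixes $y$. Since $\mu_n/\mu_d$ is étale, $\mathcal R$ descends to a $\mu_n$-equivariant semisimple $k[[u]]$-group. By Lemma 1.3, applied to the scheme of group isomorphisms, this group is equivariantly isomorphic to $H_{k[[u]]}$, where $H$ is its special fiber.

Let $\mathcal G'$ be the twisted group of $H$. Its generic fiber is $G'$, and by Lemma 1.5 its $O^{\rm ur}$-points form the stabilizer of $y$. Thus $\rho$ extends by [BT84, 1.7.6]. Finally, $\mathcal G'$ satisfies (Z) by Theorem 2.2. ∎

**Proposition 3.4.** *Every parahoric $O$-group $\mathcal G$ with simply connected generic fiber $G$ satisfies* (Z).

*Proof.* By §3.1, we may assume that $G$ is absolutely almost simple. By (4) and Lemmas 3.2 and 3.3, the following condition suffices.

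$(\ast)$ There is a homomorphism from $G$ to a tame, simply connected $G'$ such that $H^1(F,G)\to H^1(F,G')$ has trivial kernel for every $F=\ell((t))$.

For tame $G$, take $G'=G$. Otherwise, wild inertia acts nontrivially on the Dynkin diagram. Then either $p=2$ and $G$ has type ${}^2A_m$, ${}^2D_m$ with $m\ge4$, or ${}^2E_6$; or $p=3$ and $G$ is trialitarian. The Galois action on the diagram corresponds to a totally ramified separable extension $L/K$ of degree $p$.

Since $k$ is perfect, we have
$$[K:K^p]=p,\qquad \mathrm{Br}(k)[p]=0,\qquad \mathrm{Br}(K)\cong\mathrm{Br}(k)\oplus H^1(k,\mathbb Q/\mathbb Z).$$

*Type ${}^2A_m$.* The corestriction $\mathrm{Br}(L)\to\mathrm{Br}(K)$ preserves residues and is multiplication by $2$ on $\mathrm{Br}(k)$, so it is injective. Hence $G=\mathrm{SU}(h)$ for a hermitian form $h$ over $L$. Let $q_h(v)=h(v,v)$, and let $G'$ be the split group $\mathrm{Spin}(q_h\perp-q_h)$.

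A class in the kernel in $(\ast)$ gives a hermitian form $h'$ with $q_{h'}\cong q_h$ over $F$, by Witt cancellation. Then $h$ and $h'$ represent a common nonzero value. Splitting it off and cancelling again gives $h'\cong h$ by induction; this is Jacobson's theorem. The determinant $\mathrm U(h)(F)\to\mathrm U_1(F)$ is surjective, so the class is trivial.

*Type ${}^2D_m$.* Here $G=\mathrm{Spin}(q)$, where $q$ is a nonsingular quadratic form in the sense of [Tit68] over a division algebra $D$ of exponent at most $2$. So either $D=K$ and $q$ has rank $2m$, or $D$ is a quaternion algebra and $q$ has rank $m$.

We first show that $q$ is isotropic. Any quadratic form over $K$ of dimension at least $6$ is isotropic: its polar form vanishes on a subspace of dimension $3$, on which the form is Frobenius-semilinear, and $[K:K^2]=2$. This settles the case $D=K$.

For quaternionic $D$, use the canonical involution. Then $q$ takes values in $D/K$, and its polar hermitian form $b$ satisfies $b(v,v)=\mathrm{Trd}(q(v))$. Applying the previous remark twice to $v\mapsto b(v,v)$, we find a $D$-plane on which $b$ vanishes. On this plane, $q$ is a $D$-linear map to $\operatorname{Ker}(\mathrm{Trd})/K$, where $d\in D$ acts by $a\mapsto\bar dad$. For this module structure, the target has $K$-dimension $2[K:K^2]=4$, so it has $D$-dimension $1$. Thus $q$ is isotropic and contains a hyperbolic plane $q_0$.

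Let $q'=q\perp-q$ and $G'=\mathrm{Spin}(q')$. The form $q'$ is hyperbolic, so an unramified extension that splits $D$ also splits $G'$. To prove $(\ast)$, we show that $G'(F)$ is transitive on the $F$-points of $G'/G=\mathrm O(q')/\mathrm O(q)$. By Witt's theorem, $\mathrm O(q')(F)$ is transitive. So it is enough to show that $\mathrm O(q')(F)$ is generated by $\mathrm O(q_0)(F)$ and the image of $G'(F)$, which is a normal subgroup.

Improper isometries exist only when $D_F$ is split [KMRT98, 13.43], and then $q_0$ has one. The group $\mathrm{SO}(q')(F)$ is generated by a Levi subgroup $\mathrm{GL}_r(D_F)$ and two unipotent radicals. In turn, $\mathrm{GL}_r(D_F)$ is generated by elementary matrices and by $D_F^\times\subset\mathrm O(q_0)(F)$. The unipotent radicals and the elementary matrices lift to $G'$, which proves $(\ast)$.

*Quasi-split exceptional types.* Let $G'$ be split and simply connected, of type $E_7$ if $p=2$ and $F_4$ if $p=3$. Let $\Delta$ be the base of the standard subsystem $E_6$, respectively of the subsystem $D_4$ of long roots. The corresponding subgroup $G_\Delta$ is simply connected.

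There is a homomorphism $\mathrm{SL}_p\to G'$ under which monomial matrices normalize the maximal torus and induce an isomorphism $S_p\cong\mathrm{Aut}(\Delta)$. For $F_4$, take the subgroup given by the two short simple roots. For $E_7$, write the involution $w_0^{E_7}w_0^{E_6}$ as a product of reflections in orthogonal roots, and map $\mathrm{SL}_2$ diagonally into the corresponding commuting copies of $\mathrm{SL}_2$.

Choose $g\in\mathrm{SL}_p(K^{\rm sep})$ that conjugates the diagonal torus to the norm one torus of $L$. Then $gG_\Delta g^{-1}$ and its Borel subgroup are defined over $K$, and Galois acts on $\Delta$ through $L$. This group is therefore $G$.

The same construction works over a Cohen ring $\Lambda$ of $F$, with an étale lift of $L\otimes_KF$. A $G$-torsor over $F$ that induces the trivial $G'$-torsor lifts to a torsor over $\Lambda$ with the same property. The inclusion $G\subset G'$ has Rost multiplier $1$, so the generic fiber of the lift has trivial Rost invariant. In characteristic $0$, the Rost invariant has trivial kernel for quasi-split, simply connected groups of types $E_6$ and $D_4$; see [Gar01] and [KMRT98, §40]. So the generic fiber is trivial. The lift is then trivial by [BT84, 5.2.10], which proves $(\ast)$.

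*The remaining exceptional forms.* Let $G^*$ be the quasi-split inner form of $G$. Let $N\subset G^*$ be the split subgroup fixed by the pinned automorphisms; it has type $F_4$ if $p=2$ and $G_2$ if $p=3$. Define $r$ by $\{p,r\}=\{2,3\}$.

The pinned torus $S$ of $N$ is a maximal split torus of $G^*$ over $K^{\rm ur}$. On its apartment, the affine roots are as follows.

| group | long roots $a$ | short roots $a$ |
|---|---|---|
| $N$ | $a+\mathbb Z$ | $a+\mathbb Z$ |
| $G^*$ | $a+\mathbb Z$ | $a+\frac1p\mathbb Z$ |
| $N_L$ | $a+\frac1p\mathbb Z$ | $a+\frac1p\mathbb Z$ |

The center of $G^*$ has order prime to $p$ and no invariants under wild inertia. Hence $G^*(K^{\rm ur})=G^{*,\rm ad}(K^{\rm ur})$, and $G$ is the twist of $G^*$ by a cocycle with values in this group. The local Dynkin diagram has no symmetries, so the twisted Galois action fixes each vertex $y$ of the facet of $\mathcal G$. After conjugation, $y$ is any prescribed vertex of its type in the apartment of $S$, and the cocycle takes values in $\mathcal G^*_y(O^{\rm ur})$. By (4) and Lemma 3.2, we may assume that $\mathcal G$ is the resulting twist of the parahoric $\mathcal G^*_y$.

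The type of $y$ is determined by the root system of the split group $(\mathcal G^*_y)^{\rm red}$. The table gives the following possibilities, with the order of the fundamental group in parentheses:
$$p=2:\quad F_4\ (1),\quad A_2A_2\ (3),\quad C_4\ (2),\quad B_3A_1\ (2),\quad A_3A_1\ (4);$$
$$p=3:\quad G_2\ (1),\quad A_1A_1\ (2),\quad A_2\ (3).$$

Outside the first two entries of each row, $H^1(k,(\mathcal G^*_y)^{\rm red})$ is trivial. Indeed, torsors lift to the simply connected cover because $\mathrm{Br}(k)[p]=0$. The groups $\mathrm{SL}$ and $\mathrm{Sp}$ have no nontrivial torsors over $k$, and for $p=2$ the special isogeny $\mathrm{Spin}_7\to\mathrm{Sp}_6$ is bijective on $\bar k$-points. By (3), $G$ is then quasi-split, a case already treated.

For the first two entries, we may choose $y$ with $a(y)\in\frac1r\mathbb Z$ for all roots $a$. Namely, take $y=0$ or $y=\omega^\vee/r$, where $\omega^\vee$ is the fundamental coweight of the simple root that has coefficient $r$ in the highest root. Since $r$ is prime to $p$, the same affine roots vanish at $y$ in all three rows of the table. So the maps from the parahoric $\mathcal N_y$ of $N$ to the parahorics of $G^*$ and of $N_L$ at $y$ induce isomorphisms on reductive quotients.

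By (3), our cocycle comes from $\mathcal N_y$. Twisting gives maps of parahoric groups
$$\mathcal N\to\mathcal G\quad\text{over }O,\qquad \mathcal N_{O_L}\to\mathcal N'\quad\text{over }O_L,$$
that induce isomorphisms on reductive quotients. Here $\mathcal N_K=\mathrm{Aut}(J)$, where $J$ is an Albert algebra if $p=2$ and an octonion algebra if $p=3$.

Put $F'=\ell((t))\otimes_KL$. We claim that $H^1(F',\mathrm{Aut}(J))\to H^1(F',G)$ has trivial kernel.

- If $p=3$, then $G_L$ is the spin group of a form that is similar to the orthogonal sum of the pure norm form of $J$ and a line. The claim follows from Witt cancellation, since octonion algebras are determined by their norm forms.
- If $p=2$, then $G_L$ is the group of norm isometries of $J_L$, so the kernel consists of isotopes of $J_{F'}$. An Albert algebra whose associated octonion algebra is split is a first Tits construction [Pet04, §4]. This applies to $J$, since eight-dimensional quadratic forms over $K$ are isotropic. Every isotope of a first Tits construction is isomorphic to it [PeR84, Corollary 4.9].

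Now let $\xi\in H^1(\ell[[t]],\mathcal G)$ be trivial over $F'$. By (3), it comes from a class $\eta$ for $\mathcal N$, and by the claim $\eta$ is trivial over $F'$. By (4) for $\mathcal N'$, the image of $\eta$ in $H^1(\ell,\mathcal N^{\rm red})$ is trivial. Thus $\xi$ is trivial.

Finally, $G_L$ is tame, so Lemma 3.3 gives a map from $\mathcal G_{O_L}$ to a model $\mathcal G'$ of $G_L$ that satisfies (Z). By the previous paragraph, Lemma 3.2 applies to $\mathcal G\to\mathrm{Res}_{O_L/O}\,\mathcal G'$. ∎

Passing from $G^{\rm sc}$ to $G$ takes one more step. Schubert varieties need not be normal [HLR18], so a $B$-point of the neutral component need not lift to $G^{\rm sc}$, even for reduced $B$.

**Lemma 3.5.** *Let $B\to B'$ be a finite map of Noetherian semilocal $k$-algebras that is bijective on field-valued points, and let $M$ be a reductive $k$-group. Every $M$-torsor $E$ over $B$ that is trivial over $B'$ is trivial.*

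*Proof.* We first find an open $V\subset\mathbb A^d_k$ containing $0$ and a smooth map $\varphi\colon V\to M$ with $\varphi(0)=1$. For a torus over any field, use the norm from a separable splitting field. For finite $k$, the group $M$ is quasi-split, and we use its big cell. For infinite $k$, the group $M$ is birational to its generic maximal torus, and the variety of maximal tori is rational [SGA3, XIV, 6.1]. So $M$ receives a generically smooth rational map from an affine space, and translation gives $\varphi$.

The kernel of $B\to B'$ is nilpotent, so we may assume that $B\subset B'$. By [Swa80, Theorem 2.8], this is a finite tower of extensions of the form $B\subset B[b]$ with $b^2,b^3\in B$. We may assume that it has one step. Put $I=b^2B'$, so that $B=B'\times_{B'/I}B/I$.

Choose $e'\in E(B')$. The map $B/I\to B'/bB'$ is a surjection with square-zero kernel, so $e'\bmod b$ lifts to an $e\in E(B/I)$. Over $B'/I$, we have $e=e'\varphi(\epsilon)$ for some $\epsilon\in(bB'/I)^d$. By the Chinese remainder theorem, $\epsilon$ lifts to a vector $\tilde\epsilon$ with entries in the Jacobson radical of $B'$. Then $\tilde\epsilon\in V(B')$, and $e'\varphi(\tilde\epsilon)$ glues with $e$ to a point of $E(B)$. ∎

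**Theorem 3.6.** *Let $k$ be a perfect field, let $G$ be a reductive $k((t))$-group, and let $\mathcal G$ be a parahoric model of $G$. For every semilocal $k$-algebra $B$, the neutral component $\mathrm{Gr}^0_{\mathcal G}$ satisfies*
$$\mathrm{Gr}^0_{\mathcal G}(B)\subset G(B((t)))/\mathcal G(B[[t]]).$$
*If $k$ is finite or algebraically closed, or if $G$ is simply connected, then the same holds for all of $\mathrm{Gr}_{\mathcal G}(B)$, and so*
$$\mathrm{Gr}_{\mathcal G}\cong(L\mathcal G/L^+\mathcal G)_{\rm Zar}.$$

*Proof.* The simply connected case is Proposition 3.4. In general, let $\mathcal G^{\rm sc}$ be the corresponding parahoric model of $G^{\rm sc}$. Both affine Grassmannians are ind-projective [PR08], [Ric16].

Over $\bar k$, the Iwahori orbits in $\mathrm{Gr}_{\mathcal G^{\rm sc}}$ correspond bijectively to those in $\mathrm{Gr}^0_{\mathcal G}$. The maps between their closures are finite, birational universal homeomorphisms [HR19, Proposition 3.5]. By equivariance, these maps are isomorphisms on the orbits themselves. Galois descent then shows that $\mathrm{Gr}_{\mathcal G^{\rm sc}}\to\mathrm{Gr}^0_{\mathcal G}$ is bijective on field-valued points.

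A point $x\in\mathrm{Gr}^0_{\mathcal G}(B)$ factors through a semilocal ring of a projective subscheme, so we may assume that $B$ is Noetherian. This subscheme meets finitely many orbits. Choose a projective $k$-subscheme $X\subset\mathrm{Gr}_{\mathcal G^{\rm sc}}$ that contains the corresponding orbits. The pullback of $X$ along $x$ is proper over $B$ and bijective on field-valued points, so it is the spectrum of a finite $B$-algebra $B'$. By Proposition 3.4, the $\mathcal G^{\rm red}$-torsor attached to $x$ is trivial over $B'$. By Lemma 3.5, it is trivial over $B$, so $x$ lifts to $G(B((t)))$.

Suppose that $k$ is finite or algebraically closed. The Kottwitz map identifies the components of $\mathrm{Gr}_{\mathcal G}$ with the étale $k$-group $\pi_1(G)_I$, where $I$ is the inertia group [PR08, Theorem 5.1]. We may assume that $\operatorname{Spec}B$ is connected. The class of any $x\in\mathrm{Gr}_{\mathcal G}(B)$ then comes from $\pi_1(G)_I(k')$ for a finite extension $k'/k$ with $k'\subset B$. The Kottwitz map over $k'((t))$ is surjective [Kot97, §7], so a translate of $x$ by an element of $G(k'((t)))$ lies in $\mathrm{Gr}^0_{\mathcal G}(B)$. ∎

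**Example 3.7.** For general $k$, the restriction to the neutral component is necessary. Let $k=\mathbb R$, let $H$ be the projective unitary group of $\langle1,1,1,-1\rangle$, and let $\mu_2$ act through conjugation by $\mathrm{diag}(1,1,-1,-1)$. The twisted group $\mathcal G$ is parahoric by tame descent.

The nonidentity component of $H^\mu$ consists of the classes of similitudes that exchange the two eigenspaces. These have signatures $(2,0)$ and $(1,1)$, so the component has no real point. Removing the identity component from the special fiber of $\mathcal H$ thus gives a nontrivial $\mathcal G$-torsor over $\mathbb R[[t]]$ that is trivial over $\mathbb R((t))$. Here even Nisnevich sheafification does not suffice. For a related phenomenon with stabilizers of facets, see [BT84, 5.2.13] and [Zid25].

## 4. Polynomial loops and the presheaf quotient

We return to the setting of §1.2, with $A$ arbitrary. For $n=1$ and totally isotropic $H$, the next theorem follows from [ČF23, Theorem 4.2]. As there and in [FP15], we extend a torsor to $\mathbb P^1$ so that its closed fiber is trivial. Proposition 2.1 supplies the gluing datum without any isotropy.

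**Theorem 4.1.** *Let $\mathcal E$ be a $\mu$-equivariant $H$-torsor over $A[u]$ that has an equivariant section $\iota$ over $A[u^{\pm1}]$. Then $\mathcal E$ is equivariantly isomorphic to the pullback of $E:=\mathcal E|_{u=0}$.*

*Proof.* Suppose first that $A$ is local, with residue field $\ell$. Take $\lambda$, $v$ and $e$ as in Proposition 2.1. Since $v$ is polynomial, it lies in $U_\lambda(\ell((u^{-1})))^\mu$. By both parts of that proposition, $e\lambda(u)^{-1}v^{-1}$ lifts to a section $j\in E(A((u^{-1})))^\mu$.

Glue $\mathcal E$ to $E_{A[[u^{-1}]]}$ by identifying $\iota$ with $j$, using Beauville–Laszlo patching [BČ22, Lemma 2.2.11]. The result is an equivariant torsor over $\mathbb P^1_A$. On its closed fiber, the section $\bar\iota v\lambda(u)$ is regular on $\mathbb A^1_\ell$ and equals $e$ near infinity. By (1), the torsor descends to $A$. The action of $\mu$ descends too, because the functor in (1) is fully faithful. This settles the local case.

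In general, we use a graded form of Quillen patching [Qui76]. Let $Q$ be the set of $f\in A$ such that the desired isomorphism exists over $A_f[u]$. It is stable under multiplication by $A$, and by spreading out it lies in no maximal ideal. It remains to show that $Q$ is stable under addition.

Let $f,f'\in Q$. After inverting $f+f'$, we may assume that $(f,f')=A$. Choose isomorphisms $\phi,\phi'\colon\mathcal E\to E$ over $A_f[u]$ and $A_{f'}[u]$ that are the identity at $u=0$. Put $g=\phi'\phi^{-1}$, and write $g(X)$ for the image of $g$ under $u\mapsto Xu$.

The elements $g(X+Y)g(X)^{-1}$ and $g(Y)$ are points of the finitely presented affine $A[t]$-group $\mathcal H$ built from $\underline{\rm Aut}(E)$. Both are trivial at $Y=0$. Clearing denominators in their coordinates and in the defining relations shows that, for large $N$,
$$g(X+f^NY)g(X)^{-1}\ \text{ lifts to }A_{f'}[t,X,Y],\qquad g(f'^NY)\ \text{ lifts to }A_f[t,Y].$$
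Write $1=c+c'$ with $c\in(f^N)$ and $c'\in(f'^N)$. Then $g=g'g''$, where $g'=g(c'+c)g(c')^{-1}$ comes from $A_{f'}$ and $g''=g(c')$ comes from $A_f$. The isomorphisms $g'^{-1}\phi'$ and $g''\phi$ glue. ∎

**Theorem 4.2.** *Let $A$ be a ring.*

*(a) For every twisted group $\mathcal G$ over $A$, the presheaf $L\mathcal G/L^+\mathcal G$ can be formed with polynomial loops:*
$$G(B[t^{\pm1}])/\mathcal G(B[t])\ \cong\ G(B((t)))/\mathcal G(B[[t]])\quad\text{for every }A\text{-algebra }B.$$

*(b) If an $A[[t]]$-group $\mathcal G$ is an extension of a finite étale group by a reductive group, then*
$$\mathrm{Gr}_{\mathcal G}\cong L\mathcal G/L^+\mathcal G.$$

Part (b), which uses only the case $n=1$ of Theorem 4.1, is contrary to the expectation in [Čes24, Remark 3.7].

*Proof.* (a) Injectivity follows from $B[t]=B[t^{\pm1}]\cap B[[t]]$. Given $g\in G(B((t)))$, patching gives a pair $(\mathcal E,\iota)$ as in Theorem 4.1 such that $\iota g$ is an equivariant section over $B[[u]]$. By that theorem, the value of $\iota g$ at $u=0$ extends to an equivariant section $\iota g'$ over $B[u]$. Then $g'\in G(B[t^{\pm1}])$. The element $g'^{-1}g$ lies in $H(B[[u]])^\mu$ and is trivial modulo $u$, so it lies in $\mathcal G(B[[t]])$.

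(b) Let $\mathcal E$ be a $\mathcal G$-torsor over $B[[t]]$ that is trivial over $B((t))$. Points of finite étale $B[[t]]$-schemes extend from $B((t))$ to $B[[t]]$ [Čes24, Corollary 1.4], so we may assume that $\mathcal G$ is reductive. Put $H=\mathcal G|_{t=0}$. The scheme of isomorphisms between $\mathcal G$ and $H_{A[[t]]}$ is smooth, so its point modulo $t$ lifts [Čes24, §1.1].

We may therefore patch $\mathcal E$ with the trivial torsor to get an $H$-torsor over $B[t]$ that is trivial over $B[t^{\pm1}]$. By Theorem 4.1, its fibers at $t=0$ and $t=1$ are isomorphic. Hence $\mathcal E$ is trivial. ∎

Unlike part (a), part (b) fails for most parahoric groups.

**Theorem 4.3.** *Let $k$ be a perfect field, and let $\mathcal G$ be a parahoric model of a reductive $k((t))$-group $G$. If $\mathrm{Gr}_{\mathcal G}\cong L\mathcal G/L^+\mathcal G$, then $\mathcal G_{\bar k[[t]]}$ is special. If $G$ splits over an unramified extension, then*
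$$\mathrm{Gr}_{\mathcal G}\cong L\mathcal G/L^+\mathcal G\quad\Longleftrightarrow\quad\mathcal G\text{ is reductive}.$$

*Proof.* Special parahoric models of split groups are reductive. By Theorem 4.2 (b), only the first claim needs proof, and for it we may assume that $k=\bar k$.

Choose an Iwahori model $\mathcal I$ that maps to $\mathcal G$ and to a special parahoric model $\mathcal G_s$. The torus $T=\mathcal I^{\rm red}$ is a maximal torus of both $M=\mathcal G^{\rm red}$ and $M_s=\mathcal G_s^{\rm red}$. Their Weyl groups satisfy $W_M\subset W$, with equality exactly when $\mathcal G$ is special.

The flag variety of $M_s$ is $L^+\mathcal G_s/L^+\mathcal I\subset\mathrm{Gr}_{\mathcal I}$. So the affine variety $X=M_s/T$ maps to $\mathrm{Gr}_{\mathcal I}$, and hence to $\mathrm{Gr}_{\mathcal G}$. By assumption, the resulting $M$-torsor over $X$ is trivial.

Let $\Sigma=\mathrm{Sym}(X^*(T)_{\mathbb Q})$. The first Chern classes of the line bundles $\mathcal L_\chi$ identify $\mathrm{CH}^*(X)_{\mathbb Q}$ with $\Sigma/(\Sigma^W_+)$. A representation of $M$ gives a trivial vector bundle on $X$ that is filtered by the $\mathcal L_\chi$, where $\chi$ runs over its weights. Thus $\sum_\chi\chi^i$ vanishes in $\Sigma/(\Sigma_+^W)$ for every $i>0$. As the representation and $i$ vary, these sums span $\Sigma^{W_M}_+$. So $\Sigma/(\Sigma^{W_M}_+)$ surjects onto $\Sigma/(\Sigma^W_+)$, and comparing dimensions gives $|W_M|\ge|W|$. ∎

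**Remark 4.4.** For ramified groups, being special is not sufficient. Let $G$ be the ramified $\mathrm{SU}_3$ with $p\ne2$, and take the two special vertices, with $M=\mathrm{PGL}_2$ and $M_s=\mathrm{SL}_2$. The torsor in the preceding proof corresponds to $\mathbb P(\mathcal O\oplus\mathcal L)$ for a generator $\mathcal L$ of $\mathrm{Pic}(X)\cong\mathbb Z$, so it is nontrivial. We have not determined which special parahoric models of ramified groups give presheaf quotients.
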